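# A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k\ge2$ and every prime power $q$, all eigenvalues of the Lazebnik–Ustimenko graph $D(k,q)$ other than $\pm q$ have absolute value at most $2\sqrt q$. This was conjectured by Ustimenko and was known only for $k\le4$, and for $k\le6$ with $q$ odd. We also prove that the components of these graphs form an expander family for every fixed $q\ge3$, including $q=3,4$, where the conjectured bound is vacuous. Finally, we determine the girth of $D(k,q)$ for each $k$ and all odd $q$ above an explicit bound asymptotic to $k/2$.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $k\ge2$. The bipartite graph $D(k,q)$ of Lazebnik and Ustimenko [LU] has *points* $x\in\mathbb F_q^k$ and *lines* $y\in\mathbb F_q^k$. A point $x$ is adjacent to a line $y$ when the first $k-1$ of the following equations hold:

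$$
\begin{gathered}
y_2-x_2=x_1y_1,\qquad y_3-x_3=x_1y_2,\\
y_j-x_j=\begin{cases}y_1x_{j-2}&j\equiv0,1\pmod4,\\ x_1y_{j-2}&j\equiv2,3\pmod 4\end{cases}\qquad(j\ge4).
\end{gathered}\tag{1}
$$

The version with $x_j+y_j$ on the left is obtained by changing signs of coordinates.

The graph is $q$-regular and edge-transitive. Its girth is at least $g_k$, where $g_k=k+5$ for odd $k$ and $g_k=k+4$ for even $k$ [LU]. Its components are mutually isomorphic and are denoted $CD(k,q)$. They are among the densest known graphs of large girth [LUW]; see the survey [LW].

Deleting the last coordinate is a covering map $D(k+1,q)\to D(k,q)$. Hence the set of eigenvalues and the girth are both nondecreasing in $k$.

### Previous results

**Eigenvalues.** Ustimenko conjectured that $\lambda_2(CD(k,q))\le2\sqrt q$ for all $k$ and $q$ (see [MSW, Conjecture 1.1]). The known cases are:

- $k=2,3$, by Li, Lu and Wang [LLW];
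- $k=4$, by Moorhouse, Sun and Williford [MSW];
- $k=5,6$ with $q$ odd, by Gupta and Taranchuk [GT].

These proofs compute the spectrum one value of $k$ at a time. To our knowledge, no spectral gap uniform in $k$ was known for any $q$.

**Girth.** Füredi, Lazebnik, Seress, Ustimenko and Woldar [FLSUW] conjectured that the girth equals $g_k$ for $q\ge4$. This was recently proved in characteristic 2 [ZMCTJ]. In odd characteristic it is known for:

- $g_k/2=dp^r$ with $d\mid q-1$ [FLSUW, CCT];
- $g_k/2=2dp^r$ with $d\mid q-1$ and $k$ odd [Su, XCT];
- $g_k/2=(p^a+1)p^r$ [ZCTX].

There are also finitely many computed cases, and rules that lift known cases to larger $k$; see [ZMCTJ] for a list.

### New results

**Theorem 1.** *For all $k\ge2$ and all prime powers $q$, every eigenvalue $\lambda\neq\pm q$ of $D(k,q)$ satisfies $|\lambda|\le2\sqrt q$.*

The bound is attained for all $k\ge4$ and infinitely many $q$ (Section 4). As Taranchuk observed, Theorem 1 implies the same bound for the related graphs $A(n,q)$; see [Ta, Conjecture 3.2].

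Theorem 1 gives a spectral gap when $q\ge5$. A further argument handles $q=3,4$.

**Theorem 2.** *For every prime power $q\ge3$ there is $\delta_q>0$ such that $\lambda_2(CD(k,q))\le q-\delta_q$ for all $k$.*

The graphs $CD(k,2)$ are cycles. So $(CD(k,q))_k$ is an expander family if and only if $q\ge3$. Our proof gives no explicit value for $\delta_3$ or $\delta_4$.

**Theorem 3.** *Let $q$ be odd, and write $g_k/2=Mp^r$ with $p\nmid M$. If $M<(\sqrt q-1)^2$, then $D(k,q)$ has girth exactly $g_k$. In particular, this holds for all odd $q>(1+\sqrt{g_k/2})^2$.*

Theorem 3 does not settle the girth conjecture. Together with [ZMCTJ], it leaves only finitely many $q$ for each $k$.

### Method

Sin and Xiang [SX] computed the 2-rank of the incidence matrix of $D(3,q)$. They recognised this $q$-regular graph as the part of the $(q+1)$-regular symplectic quadrangle that is far from a flag. They then transferred a known invariant of the quadrangle by restricting functions.

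We use the same idea for all $k$. The quadrangle is replaced by a congruence quotient of the $(q+1)$-regular Bruhat–Tits tree, and the known invariant is Drinfeld's spectral bound. This explains the conjectured constant: $2\sqrt q$ is the Ramanujan bound for degree $q+1$.

Other finite subgraphs of these quotients were studied through Drinfeld's theorem by Morgenstern [Mo2] and Papikian [Pa]. The origin of $D(k,q)$ in the affine Lie algebra of type $\tilde A_1$ goes back to Lazebnik and Ustimenko.

## 2. A matrix model

Fix $N\ge3$ and put $R=\mathbb F_q[s]/(s^N)$. For $\alpha\in\mathbb F_q$ let

$$
u_+(\alpha)=\begin{pmatrix}1&\alpha s\\0&1\end{pmatrix},\qquad
u_-(\alpha)=\begin{pmatrix}1&0\\\alpha s&1\end{pmatrix}.
$$

These matrices form subgroups $U_+,U_-\le SL_2(R)$ of order $q$ with trivial intersection. Put $G_N=\langle U_+,U_-\rangle$.

For a group $G$ containing $G_N$, let $C(G)$ be the bipartite graph on $G/U_+\sqcup G/U_-$ with one edge $\{gU_+,gU_-\}$ for each $g\in G$. It is simple and $q$-regular. Its components are the left translates of $C(G_N)$.

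**Lemma 4.** $CD(2N-4,q)\cong C(G_N)$.

*Proof.* To a vertex $v$ of $D(2N-4,q)$ attach the matrix $M_v=\begin{pmatrix}a_v&b_v\\c_v&d_v\end{pmatrix}\in GL_2(R)$, where

$$
\begin{aligned}
a_v&=-1+v_2s^2+v_5s^4+v_9s^6+\cdots,& b_v&=\beta_vs+v_3s^3+v_7s^5+\cdots,\\
c_v&=\gamma_vs+v_4s^3+v_8s^5+\cdots,& d_v&=1+v_2s^2+v_6s^4+v_{10}s^6+\cdots.
\end{aligned}
$$

Here $(\beta_v,\gamma_v)=(v_1,0)$ if $v$ is a point, and $(0,v_1)$ if $v$ is a line. For $3\le m<N$, the power $s^m$ carries $v_{2m-3}$ in the first row and $v_{2m-2}$ in the second. So exactly the coordinates $v_1,\dots,v_{2N-4}$ occur.

For a point $x$ and a line $y$, the equation
$$M_x\,u_-(y_1)=M_y\,u_+(-x_1)\tag{2}$$
says that

$$
a_y-a_x=y_1s\,b_x,\quad c_y-c_x=y_1s\,d_x,\quad b_y-b_x=x_1s\,a_y,\quad d_y-d_x=x_1s\,c_y.
$$

The coefficients of $s^0$ and $s^1$ agree identically. The coefficients of $s^2$ give the first equation of (1), twice. For $m\ge3$, the coefficients of $s^m$ give the equations of (1) with $j=2m-3$ and $j=2m-2$. Thus (2) holds if and only if $x\sim y$.

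It follows that $x\mapsto M_xU_-$, $y\mapsto M_yU_+$ is a graph homomorphism into $C(GL_2(R))$.

This homomorphism is injective. The lower left entry of $M_xu_-(\alpha)$ has $s$-coefficient $\alpha$. So $M_{x'}=M_xu_-(\alpha)$ forces $\alpha=0$ and $x'=x$. For lines, use the upper right entry in the same way.

An injective homomorphism between $q$-regular graphs maps each component isomorphically onto a component. ∎

## 3. Completion to degree $q+1$, and proof of Theorem 1

### The tree

Let $K=\mathbb F_q((1/t))$ and $\mathcal O=\mathbb F_q[[1/t]]$. The vertices of the Bruhat–Tits tree $\mathcal T$ are the homothety classes of $\mathcal O$-lattices in $K^2$ [Se, Ch. II]. The tree is $(q+1)$-regular, and $SL_2(K)$ preserves each of its two colour classes. Let $\mathbf 1_0,\mathbf 1_1$ be the indicator functions of these classes.

Let $\Gamma\le SL_2(\mathbb F_q[t])$ be a congruence subgroup. Its vertex stabilisers $\Gamma_v$ are finite. Let $\mathcal H$ be the Hilbert space of $\Gamma$-invariant functions $F$ on the vertices of $\mathcal T$ with

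$$\|F\|^2=\sum_{v\in\Gamma\backslash V(\mathcal T)}\frac{|F(v)|^2}{|\Gamma_v|}<\infty.$$

It contains $\mathbf 1_0$ and $\mathbf 1_1$. The operator $(A_{\mathcal T}F)(v)=\sum_{w\sim v}F(w)$ is self-adjoint on $\mathcal H$ and preserves $\mathcal H_0=\{\mathbf 1_0,\mathbf 1_1\}^\perp$.

We use the following published theorem.

**Theorem R** (Drinfeld [Dr], Morgenstern [Mo1]; see [Pa, Theorem 4.1]). *For every prime power $q$ and every congruence subgroup $\Gamma$, the spectrum of $A_{\mathcal T}$ on $\mathcal H_0$ lies in $[-2\sqrt q,2\sqrt q]$.*

In the language of [Mo1, Pa], the quotient $\Gamma\backslash\mathcal T$ is a Ramanujan diagram. The statement includes the continuous spectrum, which comes from Eisenstein series. It therefore bounds the operator norm on all of $\mathcal H_0$.

### The embedding

Let $U$ be the group of matrices in $SL_2(\mathbb F_q[t])$ that are congruent to $\begin{pmatrix}1&*\\0&1\end{pmatrix}$ modulo $t$. Substituting $t=s^2$ and conjugating by $\operatorname{diag}(s,1)$ gives a homomorphism

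$$
\varphi:U\to SL_2(R),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
\begin{pmatrix}a(s^2)&s\,b(s^2)\\c(s^2)/s&d(s^2)\end{pmatrix}\bmod s^N.
$$

From now on, let $\Gamma=\ker\varphi$. It contains the principal congruence subgroup of level $t^N$, so Theorem R applies to it. Put $H=\varphi^{-1}(G_N)$. The subgroups

$$
\tilde U_+=\begin{pmatrix}1&\mathbb F_q\\0&1\end{pmatrix},\qquad
\tilde U_-=\begin{pmatrix}1&0\\t\,\mathbb F_q&1\end{pmatrix}
$$

of $H$ map isomorphically onto $U_+$ and $U_-$. In particular, $H/\Gamma\cong G_N$.

For $j\in\mathbb Z$, let $o_j$ be the class of the lattice $\mathcal O\oplus t^j\mathcal O$. These vertices form a two-way infinite path in $\mathcal T$. Put
$$\Omega=Ho_0\sqcup Ho_1.$$
The union is disjoint because $o_0$ and $o_1$ have different colours.

**Lemma 5.** *The group $\Gamma$ acts freely on $\Omega$. The subgraph of $\mathcal T$ induced on $\Omega$ is $q$-regular, and its quotient by $\Gamma$ is $C(G_N)$.*

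*Proof.* A matrix in $SL_2(K)$ fixes $o_j$ exactly when $a,d\in\mathcal O$, $b\in t^{-j}\mathcal O$ and $c\in t^j\mathcal O$. For a matrix in $U$, this means
$$a=d=1,\qquad \deg b\le-j,\qquad \deg c\le j,\qquad t\mid c.$$
So the stabilisers of $o_0$ and $o_1$ in $U$ are $\tilde U_+$ and $\tilde U_-$, of order $q$. The stabilisers of $o_{-1}$ and $o_2$ have order $q^2$. Hence $o_{-1},o_2\notin\Omega$.

Since $\tilde U_+\cap\tilde U_-=1$, the orbit $\tilde U_+o_1$ consists of $q$ neighbours of $o_0$, all in $\Omega$. The remaining neighbour of $o_0$ is $o_{-1}$. Likewise, the neighbours of $o_1$ are the $q$ vertices of $\tilde U_-o_0$ together with $o_2$.

The induced subgraph on $\Omega=H/\tilde U_+\sqcup H/\tilde U_-$ therefore has exactly the edges $\{h\tilde U_+,h\tilde U_-\}$ for $h\in H$. The subgroup $\Gamma$ is normal in $H$ and meets $\tilde U_\pm$ trivially. So it acts freely on $\Omega$, with quotient $C(G_N)$. ∎

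Write $X=CD(2N-4,q)$, with vertex set $V$ and adjacency operator $A$. By Lemmas 4 and 5, we may identify $V$ with $\Gamma\backslash\Omega$.

For a function $f$ on $V$, let $\hat f\in\mathcal H$ be its pullback to $\Omega$, extended by zero to the rest of $\mathcal T$. For $F\in\mathcal H$, let $\pi F$ be its restriction to $\Omega$, viewed as a function on $V$. Lemma 5 gives

$$\|\hat f\|=\|f\|,\qquad\|\pi F\|\le\|F\|,\qquad Af=\pi A_{\mathcal T}\hat f,\tag{3}$$

where $V$ carries counting measure. Moreover, $\langle\hat f,\mathbf 1_0\rangle$ and $\langle\hat f,\mathbf 1_1\rangle$ are the sums of $f$ over the two sides of $X$.

**Proof of Theorem 1.** Let $\lambda\ne\pm q$ be an eigenvalue of $D(k,q)$, and choose $N$ with $2N-4\ge k$. Then $Af=\lambda f$ for some nonzero function $f$ on $X$.

Since $\lambda\neq\pm q$, the function $f$ sums to zero on each side of $X$. Hence $\hat f\in\mathcal H_0$. By (3) and Theorem R,

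$$|\lambda|\,\|f\|=\|\pi A_{\mathcal T}\hat f\|\le\|A_{\mathcal T}\hat f\|\le2\sqrt q\,\|f\|.\qquad∎$$

## 4. The bound is attained

Cubic character sums occur in the spectrum of $D(4,q)$ [MSW]. We check directly the case that shows Theorem 1 is sharp. For $k\ge4$, define

$$
\Phi(x)=3(x_3-x_4+x_1x_2)-x_1^3,\qquad \Phi(y)=3(y_3-y_4+y_1y_2)+y_1^3
$$

on points and lines respectively. By (1), $\Phi(y)-\Phi(x)=(x_1+y_1)^3$ whenever $x\sim y$.

Let $\psi$ be the canonical additive character of $\mathbb F_q$. The neighbours of a vertex are parametrised by their first coordinate. So $\psi\circ\Phi$ is an eigenfunction, with the real eigenvalue $\sum_{z\in\mathbb F_q}\psi(z^3)$.

Suppose $q=q_0^2$ with $q_0\equiv2\pmod3$. This eigenvalue is then the sum of the two cubic Gauss sums. Each of them equals $q_0$, by Stickelberger's theorem [LN, Theorem 5.16]. Thus, for $q_0>2$, we have $\lambda_2(CD(k,q))=2\sqrt q$ for all $k\ge4$.

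## 5. Proof of Theorem 2

For nonnegative functions we can compare long walks in $X$ with long walks in $\mathcal T$. This comparison needs only $q-1>\sqrt q$, which holds for all $q\ge3$.

Let $(W_nf)(v)$ be the sum of $f$ over the endpoints of the non-backtracking walks of length $n$ from $v$ in $X$. There are $d_n=q(q-1)^{n-1}$ such walks.

**Lemma 6.** *For $n\ge1$ and $f\ge0$,*
$$\langle W_nf,f\rangle\le2nq^{n/2}\|f\|^2+\frac{4q^n}{|V|}\Big(\sum_{v\in V} f(v)\Big)^2.$$

*Proof.* Let $B_n$ be the operator that sums over the sphere of radius $n$ in $\mathcal T$. The non-backtracking walks from a vertex of $X$ lift to distinct geodesics in $\mathcal T$. Since $f\ge0$, we get $\langle W_nf,f\rangle\le\langle B_n\hat f,\hat f\rangle$.

We have $B_n=P_n(A_{\mathcal T})$, where $P_1=\lambda$, $P_2=\lambda^2-q-1$, and $P_{n+1}=\lambda P_n-qP_{n-1}$ for $n\ge2$. By induction,

$$P_n(2\sqrt q\cos\vartheta)=q^{n/2}\,\frac{\sin(n+1)\vartheta-q^{-1}\sin(n-1)\vartheta}{\sin\vartheta}.$$

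By Theorem R, $B_n$ therefore has norm at most $2nq^{n/2}$ on $\mathcal H_0$.

On the span of $\mathbf 1_0$ and $\mathbf 1_1$, its norm is $(q+1)q^{n-1}\le2q^n$. Since $\|\mathbf 1_i\|^2\ge|V|/2$, the projection of $\hat f$ to this span has squared norm at most $2(\sum f)^2/|V|$. Adding the two contributions proves the lemma. ∎

Fix $n$, depending only on $q$, such that $d_n\ge16nq^{n/2}$. Put $C=4q^n/d_n$. For $f\ge0$, Lemma 6 gives

$$\frac{\langle W_nf,f\rangle}{d_n|V|}\le\frac{\|f\|^2}{8|V|}+C\Big(\frac1{|V|}\sum_v f(v)\Big)^2.\tag{4}$$

Choose $\theta>0$ with $Ce^{-\theta^2/2}\le1/8$. Then choose $\varepsilon\in(0,1)$ with $e^{-\theta^2n^2\varepsilon}\ge1/2$. None of these constants depends on $N$.

**Lemma 7.** *The graph $X$ has at most $16C$ eigenvalues in $[q(1-\varepsilon),q]$, counted with multiplicity.*

*Proof.* We use a spectral embedding, in the spirit of the higher-order Cheeger inequalities [LOT]. Let $e_1,\dots,e_m$ be a real orthonormal eigenbasis for these eigenvalues $\lambda_1,\dots,\lambda_m$. Put

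$$\xi(v)=\sqrt{|V|/m}\;(e_1(v),\dots,e_m(v)),\qquad \kappa(v,w)=\xi(v)\cdot\xi(w).$$

The kernel $\kappa$ is a multiple of a spectral projection, so it is invariant under $G_N$. It has three further properties.

**(a)** *$\kappa(v,v)=1$ for all $v$.* An eigenfunction of a bipartite graph with nonzero eigenvalue has half of its squared norm on each side. The claim follows because $G_N$ is transitive on each side.

**(b)** *If $v$ and $w$ are joined by a walk of length $n$, then $1-\kappa(v,w)\le n^2\varepsilon$.* By edge-transitivity, $\kappa$ is constant on edges, with value $\sum_i\lambda_i/(qm)\ge1-\varepsilon$. Now use $|\xi(v)-\xi(w)|^2=2(1-\kappa(v,w))$ and the triangle inequality.

**(c)** *At most a proportion $4/m$ of all pairs $(v,w)$ have $\kappa(v,w)>1/2$.* Indeed, orthonormality gives $\sum_{v,w}\kappa(v,w)^2=|V|^2/m$.

Let $\eta$ be a standard Gaussian vector in $\mathbb R^m$, and put $f(v)=\exp(\theta\,\eta\cdot\xi(v)-\theta^2)>0$. By (a),
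$$\mathbb E\,f(v)f(w)=e^{-\theta^2(1-\kappa(v,w))}\le1.$$

Take expectations in (4), using (b) on the left and (c) on the right. This gives

$$\frac12\le e^{-\theta^2n^2\varepsilon}\le\frac18+C\Big(e^{-\theta^2/2}+\frac4m\Big)\le\frac14+\frac{4C}m.$$

Hence $m\le16C$. ∎

The eigenvalue sets of the graphs $CD(k,q)$ are nested as $k$ grows. By Lemma 7, their union has at most $16C$ elements in $[q(1-\varepsilon),q]$. So $q$ is an isolated point of this union. Each $CD(k,q)$ is connected, so its eigenvalue $q$ is simple. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $N=g_k/2=Mp^r$, so that $k\le2N-4$. It suffices to find $a_1,\dots,a_{2N}\in\mathbb F_q^\times$ with

$$u_+(a_{2N})u_-(a_{2N-1})\cdots u_+(a_2)u_-(a_1)\equiv I\pmod{s^N}.\tag{5}$$

Indeed, the partial products in (5) are the edges of a closed non-backtracking walk of length $2N$ in $C(G_N)$. By Lemma 4 and monotonicity, $D(k,q)$ then has girth at most $2N=g_k$.

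We obtain (5) from a divisor on a hyperelliptic curve. The construction follows the theory of periodic difference operators of van Moerbeke and Mumford [vMM].

### Step 1: a counting bound

The following inequality is known (see [LM, BL]). We include the short proof.

**Lemma 8.** *Consider a function field with full constant field $\mathbb F_q$, genus $g$ and class number $h$. Let $A_n$ be its number of effective divisors of degree $n$. Then $A_{g-1}\le h/(\sqrt q-1)^2$.*

*Proof.* We may assume $g\ge1$. For $n\ge g$, Riemann–Roch gives
$$A_n=q^{n+1-g}A_{2g-2-n}+h\,\frac{q^{n+1-g}-1}{q-1}.$$
So the zeta function $\sum A_nT^n$ equals

$$\frac{L(T)}{(1-T)(1-qT)}=\Pi(T)+\frac{hT^g}{(1-T)(1-qT)}.$$

Here $\Pi$ is a polynomial with nonnegative coefficients, and its coefficient of $T^{g-1}$ is $A_{g-1}$.

By Weil's theorem, $L$ has no zero in $|T|<q^{-1/2}$. Since $L(0)=1$, we get $L(q^{-1/2})\ge0$. At $T=q^{-1/2}$, the denominator equals $-(\sqrt q-1)^2/\sqrt q$. Therefore

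$$A_{g-1}q^{-(g-1)/2}\le\Pi(q^{-1/2})\le\frac{h\,q^{-(g-1)/2}}{(\sqrt q-1)^2}.\qquad∎$$

### Step 2: choosing a divisor

Consider the function field $\mathbb F_q(\tau,z)$ with $z^2-z=\tau^M$. Its discriminant $1+4\tau^M$ is squarefree, so its full constant field is $\mathbb F_q$.

Above $\tau=0$ lie two rational places: $P$, where $z=0$, and $P'$, where $z=1$. The pole divisor of $\tau$ is $Q_0+Q_1$, where $Q_0,Q_1$ are rational places. They coincide if $M$ is odd and are distinct if $M$ is even. Reading the index of $Q_i$ modulo 2, we have

$$\operatorname{div}\tau=P+P'-Q_0-Q_1,\qquad\operatorname{div}z=MP-(Q_1+\dots+Q_M).$$

For a divisor $D$ of degree $g-1$ and for $i\ge0$, put
$$D_i=D+Q_1+\dots+Q_i-iP.$$
Then $D_{i+M}=D_i-\operatorname{div}z$.

There are $h$ divisor classes of degree $g-1$. For each $i$, at most $A_{g-1}$ choices of the class of $D$ give a nonzero Riemann–Roch space $\mathcal L(D_i)$. By Lemma 8 and the hypothesis, $MA_{g-1}<h$. So we can choose $D$ with

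$$\mathcal L(D_i)=0\quad\text{for all }i\ge0.\tag{6}$$

By Riemann–Roch, $\dim\mathcal L(D_i+S)=1$ for every rational place $S$.

### Step 3: a periodic recurrence

Let $f_i$ span $\mathcal L(D_i+P')$. The coefficient $\nu$ of $P'$ in $D_i$ does not depend on $i$. By (6), $f_i$ has valuation exactly $-\nu-1$ at $P'$. Normalise $f_i$ so that $(\tau^{\nu+1}f_i)(P')=1$. Since $z(P')=1$, we get

$$f_{i+M}=zf_i.\tag{7}$$

Let $i\ge1$. The leading terms of $f_{i+1}$ and $f_i$ at $P'$ cancel, so $f_{i+1}-f_i\in\mathcal L(D_i+Q_{i+1})$. By the formula for $\operatorname{div}\tau$, this one-dimensional space also contains $\tau f_{i-1}$. Hence

$$f_{i+1}=f_i+w_i\tau f_{i-1}\quad\text{for some }w_i\in\mathbb F_q.\tag{8}$$

By (7), $w_{i+M}=w_i$.

We claim that $w_i\ne0$. Otherwise $f_i=f_{i+1}$ would lie in
$$\mathcal L(D_i+P')\cap\mathcal L(D_{i+1}+P')=\mathcal L(D_i+P'-P).$$
But $D_i+P'-P=D_{i+2}+\operatorname{div}\tau$, so this space is zero by (6).

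### Step 4: the relation

Adjoin $s$ with $s^2=1/\tau$, and put $F_i=s^if_i$. Then (8) becomes

$$\binom{F_{i+1}}{F_i}=S_i\binom{F_i}{F_{i-1}},\qquad S_i=\begin{pmatrix}s&w_i\\1&0\end{pmatrix}.$$

By (7), the matrix $J=S_N\cdots S_1$ over $\mathbb F_q[s]$ has the eigenvalue $\zeta=s^Nz^{p^r}$. Raising $z^2-z=\tau^M$ to the power $p^r$ gives
$$\zeta^2-s^N\zeta-1=0.$$

This quadratic is irreducible over $\mathbb F_q(s)$. A root there would be a unit of $\mathbb F_q[s]$, hence a nonzero constant, and no constant is a root. So the quadratic is the characteristic polynomial of $J$. By periodicity and Cayley–Hamilton,

$$S_{2N}\cdots S_1=J^2=I+s^NJ.\tag{9}$$

Define nonzero constants by $c_0=c_1=1$ and $c_{i+1}=w_ic_{i-1}$. Put

$$a_i=c_i/c_{i+1},\qquad\Delta_i=\operatorname{diag}(c_{i+1},c_i),\qquad E(a)=\begin{pmatrix}as&1\\1&0\end{pmatrix}.$$

Direct multiplication gives $S_i=\Delta_iE(a_i)\Delta_{i-1}^{-1}$ and $E(a)E(b)=u_+(a)u_-(b)$. Since $\Delta_0=I$, equation (9) becomes

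$$\Delta_{2N}\,u_+(a_{2N})u_-(a_{2N-1})\cdots u_+(a_2)u_-(a_1)=I+s^NJ.$$

Setting $s=0$ shows that $\Delta_{2N}=I$. This gives (5) and proves Theorem 3. ∎

## References

- **[BL]** S. Ballet, D. Le Brigand, On the existence of non-special divisors of degree $g$ and $g-1$ in algebraic function fields over $\mathbb F_q$, *J. Number Theory* 116 (2006).
- **[CCT]** X. Cheng, W. Chen, Y. Tang, On the conjecture for the girth of the bipartite graph $D(k,q)$, *Discrete Math.* 339 (2016).
- **[Dr]** V. G. Drinfeld, The proof of Petersson's conjecture for $GL(2)$ over a global field of characteristic $p$, *Funct. Anal. Appl.* 22 (1988).
- **[FLSUW]** Z. Füredi, F. Lazebnik, Á. Seress, V. A. Ustimenko, A. J. Woldar, Graphs of prescribed girth and bi-degree, *J. Combin. Theory Ser. B* 64 (1995).
- **[GT]** H. Gupta, V. Taranchuk, On the eigenvalues of the graphs $D(5,q)$, arXiv:2207.04629.
- **[LLW]** W.-C. W. Li, M. Lu, C. Wang, Recent developments in low-density parity-check codes, *Lecture Notes in Comput. Sci.* 5557 (2009).
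- **[LM]** G. Lachaud, M. Martin-Deschamps, Nombre de points des jacobiennes sur un corps fini, *Acta Arith.* 56 (1990).
- **[LN]** R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
- **[LOT]** J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, *J. ACM* 61 (2014).
- **[LU]** F. Lazebnik, V. A. Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, *Discrete Appl. Math.* 60 (1995).
- **[LUW]** F. Lazebnik, V. A. Ustimenko, A. J. Woldar, A new series of dense graphs of high girth, *Bull. Amer. Math. Soc.* 32 (1995).
- **[LW]** F. Lazebnik, Y. Wang, Some families of graphs, hypergraphs and digraphs defined by triangular systems of polynomial equations, *Electron. J. Combin.* (2026), DS28.
- **[Mo1]** M. Morgenstern, Ramanujan diagrams, *SIAM J. Discrete Math.* 7 (1994).
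- **[Mo2]** M. Morgenstern, Natural bounded concentrators, *Combinatorica* 15 (1995).
- **[MSW]** G. E. Moorhouse, S. Sun, J. Williford, The eigenvalues of the graphs $D(4,q)$, arXiv:1701.03685.
- **[Pa]** M. Papikian, Graph Laplacians, component groups and Drinfeld modular curves, *Münster J. Math.* 9 (2016); arXiv:1505.06860.
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
- **[Su]** S. Sun, *On some families of algebraically defined graphs*, Ph.D. thesis, University of Delaware, 2017.
- **[SX]** P. Sin, Q. Xiang, On the dimensions of certain LDPC codes based on $q$-regular bipartite graphs, *IEEE Trans. Inform. Theory* 52 (2006).
- **[Ta]** V. Taranchuk, A simple proof for the lower bound of the girth of graphs $D(n,q)$, arXiv:2212.13096.
- **[vMM]** P. van Moerbeke, D. Mumford, The spectrum of difference operators and algebraic curves, *Acta Math.* 143 (1979).
- **[XCT]** M. Xu, X. Cheng, Y. Tang, Girth of the algebraic bipartite graph $D(k,q)$, *Finite Fields Appl.* 92 (2023).
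- **[ZCTX]** C. Zhang, X. Cheng, Y. Tang, M. Xu, On the algebraic bipartite graphs $D(4s,q)$, arXiv:2611.16470.
- **[ZMCTJ]** C. Zhang, L. Meng, X. Cheng, Y. Tang, Z. Ji, Proof of the girth conjecture for $D(k,q)$ in characteristic 2, arXiv:2612.15984.
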